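# A short proof that slow–fast quintic Liénard systems have at most two limit cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chen and Xiao proved that a slow–fast Liénard system of degree five has at most two limit cycles, counted with multiplicity. We give a short, self-contained proof. A direct comparison of the two halves of a periodic orbit and a convexity property of quintics show that all nonhyperbolic orbits are double and of the same type. Rolle's theorem then gives the bound.

## 1. Introduction

Consider the system
$$\dot x=y-F(x),\qquad \dot y=-\varepsilon(x-\lambda).\tag{1}$$
The multiplicity of a periodic orbit is the order of the corresponding zero of $P-\mathrm{id}$, where $P$ is the return map.

**Theorem.** *For every real polynomial $F$ of degree five there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$ and all $\lambda\in\mathbb R$, system (1) has at most two periodic orbits, counted with multiplicity. In particular, a nonhyperbolic periodic orbit is the only periodic orbit and has multiplicity exactly two.*

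**Known results.** Lins, de Melo and Pugh [7] conjectured the bound $\lfloor(n-1)/2\rfloor$ in degree $n$, for all $\varepsilon$. Rychkov [9] proved it for odd quintics with $\lambda=0$, and Li and Llibre [5] for quartics. Li and Lu [6] bounded by two the cyclicity of each nondegenerate quintic slow–fast cycle.

The theorem above is due to Chen, Chen and Xiao [2, Theorem 1.1 and Corollary 1.4]. Their proof classifies the limit periodic sets in eleven configurations. It also uses Airy asymptotics at folds, a three-scale analysis of shrinking cycles, algebraic results from [6], and a computer-assisted inequality.

A preprint of OpenAI [8] gives the bound two for every $\varepsilon$, and Cao, Chen and Tang [1, Theorem 1.3] generalize it. These two statements count each cycle once, regardless of multiplicity. Their method requires a global two-parameter fit of half-orbits by quadratic models and transport equations for the fitted parameters. Its central inequality is proved in [8] through a Riccati linearization and a Schwarzian identity.

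**What is new.** Our contribution is the proof. It needs none of these tools and uses only basic ODE theory. It has three steps.

1. We compare the two halves of an orbit with each other at equal width (Section 3). For every $\varepsilon$, this shows that the orbit is hyperbolic in several cases, which include those that require the three-scale analysis in [2].
2. For small $\varepsilon$, we show that $P'=1$ implies $P''<0$, after a normalization of the time direction (Sections 4 and 5). One exact formula for $P''$ replaces the analysis of passages near folds and turning points. One convexity argument replaces the algebra of [6] and the computer verification.
3. We vary the linear coefficient and apply Rolle's theorem (Section 6).

Only step 2 needs $\varepsilon$ to be small. We do not reprove the bound of [8] for arbitrary $\varepsilon$.

**Borrowed ideas.** The coordinate $u=x^2/2$ is Filippov's, and Lemma 1 is a classical comparison. From [8] we take the width parametrization, the quantity $\rho$, and the monotonicity and convexity conditions on the function $d$ below. The criteria in Proposition 2 are known [1, Theorems 1.1 and 1.5], with proofs through quadratic models. A direct comparison of the two halves is used for a trinomial family in [3]. The boundedness argument in Section 5 follows [2]. Step 3 is the method of rotated vector fields [4], also used in [1].

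## 2. Half-orbits

The change $(t,y,F)\mapsto(-t,-y,-F)$ preserves multiplicities, so we may assume that $F$ has positive leading coefficient. Moving the equilibrium to the origin gives
$$\dot x=y-G(x),\qquad \dot y=-\varepsilon x,\qquad G(x)=\sum_{j=1}^5c_jx^j,\quad c_5>0,\tag{2}$$
where $c_j=F^{(j)}(\lambda)/j!$.

Put $u=x^2/2$ and $\xi=\sqrt{2u}$. Define the *profiles* $\varphi_\pm(u)=G(\pm\xi)$ and their *slopes* $f_\pm=\varphi_\pm'$. Then
$$\begin{gathered}f_\pm=2c_2+8c_4u\pm d(u),\qquad d=\frac{c_1}{\xi}+3c_3\xi+5c_5\xi^3,\\ d'=-\frac{c_1}{\xi^3}+\frac{3c_3}{\xi}+15c_5\xi,\qquad d''=\frac{3c_1}{\xi^5}-\frac{3c_3}{\xi^3}+\frac{15c_5}{\xi}.\end{gathered}\tag{3}$$

A periodic orbit surrounds the origin. It crosses each half of the $y$-axis exactly once and transversally, at $(0,-a_0)$ and $(0,b_0)$. Its right half $(+)$ and left half $(-)$ are graphs $u(y)$ over $[-a_0,b_0]$. Omitting the subscript $\pm$, we have
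$$\varepsilon u_y=\varphi(u)-y.\tag{4}$$
At a critical point, $\varepsilon u_{yy}=-1$. Hence there is just one critical point, a maximum $u=h$ attained at $y=\varphi(h)$. Each level $u\in[0,h)$ is attained at a lower point $y=\varphi(u)-a(u)$ and an upper point $y=\varphi(u)+b(u)$, where $a,b>0$ and
$$a'=f-\frac{\varepsilon}{a},\qquad b'=-f-\frac{\varepsilon}{b},\qquad a(h)=b(h)=0.\tag{5}$$

More generally, let $f$ be integrable and piecewise continuous on $(0,h]$. An *arch* with slope $f$ is a continuous solution $(a,b)$ of (5) on $[0,h]$ that is positive on $[0,h)$. Its *feet* are $(a(0),b(0))$. The part of an arch above any level is again an arch, after translating $u$. It can be replaced by any other arch with the same feet.

The *reflection* $(x,y)\mapsto(-x,-y)$ replaces $(\varphi_+,\varphi_-)$ by $(-\varphi_-,-\varphi_+)$ and exchanges $a$ and $b$. It preserves $c_1,c_3,c_5$ and $d$.

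**Lemma 1.** *Suppose that two arches satisfy $a(0)\ge\tilde a(0)$ and $b(0)\le\tilde b(0)$. If $f\ge\tilde f$ on $(0,m)$, where $m=\min(h,\tilde h)$, then $f=\tilde f$ almost everywhere on $(0,m)$.*

*Proof.* The function $w=a-\tilde a$ satisfies $w'=f-\tilde f+\varepsilon w/(a\tilde a)$ and $w(0)\ge0$. Thus $w\ge0$ and $w(m)\ge\int_0^m(f-\tilde f)$. The same holds for $\tilde b-b$. If the integral were positive, then $a(m)>0$ and $\tilde b(m)>0$, so $m<h$ and $m<\tilde h$. This is impossible. ∎

The two halves of a periodic orbit have the same feet, and $f_+-f_-=2d$. Therefore
$$d\text{ changes sign on }(0,\min(h_+,h_-)).\tag{6}$$

The *width* $r=a+b$ satisfies $r'=-\varepsilon r/(ab)$. Hence $(r^2)'\le-8\varepsilon$, and
$$8\varepsilon h\le(a_0+b_0)^2.\tag{7}$$

**Derivatives of the return map.** Parametrize nearby half-orbits by their maximum $h$. By transversality, $a$ and $b$ are smooth in $(\xi,h)$ up to $\xi=0$. The variation $E=\partial_hu$, at fixed $y$, solves $\varepsilon E_y=fE$ and equals $1$ at the maximum.

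Put $A=\partial_ha$ and $B=\partial_hb$, at fixed $u$. Implicit differentiation and (5) give
$$A=\frac{\varepsilon E}{a},\qquad B=\frac{\varepsilon E}{b},\qquad A'=\frac{\varepsilon A}{a^2},\qquad B'=\frac{\varepsilon B}{b^2}.\tag{8}$$
Here $E$ is evaluated at the lower point for $A$ and at the upper point for $B$. In particular, $A$ and $B$ are positive and increase with $u$.

Set $\rho=\log(B/A)$. Then
$$\rho=\log\frac ab+\frac1\varepsilon\int_{\varphi-a}^{\varphi+b}f\,dy,\qquad \rho'=\frac{\varepsilon}{b^2}-\frac{\varepsilon}{a^2},\tag{9}$$
with the integral taken along the half-orbit. As $u\to h$, both $a$ and $b$ are asymptotic to $\sqrt{2\varepsilon(h-u)}$, so $\rho\to0$.

The return map $P$ on the positive $y$-axis sends $b_+(0)$ to $b_-(0)$, where $h_-$ is determined by $a_-(0)=a_+(0)$. Hence $P'=A_+B_-/(B_+A_-)$, evaluated at $u=0$. Differentiating once more, we obtain
$$\log P'=\rho_-(0)-\rho_+(0),\qquad\text{and}\qquad \varepsilon P''=\nu_--\nu_+\ \text{ when }P'=1,\tag{10}$$
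where
$$\nu=\frac{\varepsilon\,\partial_h\rho(0)}{B(0)}.$$
The return maps on the two half-axes, both oriented outward, are conjugate by an increasing diffeomorphism. So the reflection preserves the sign of $P''$ at a periodic orbit with $P'=1$.

## 3. Comparison at equal width

In this section $\varepsilon>0$ is arbitrary.

**Proposition 2.** *Consider a periodic orbit of (2), and put $H=\max(h_+,h_-)$. Suppose that $d(0+)=-\infty$ and that $d$ or $d/u$ is strictly increasing on $(0,H]$. Then $P'<1$ at this orbit. If $-d$ satisfies these hypotheses instead, then $P'>1$.*

*Proof.* The second assertion follows by exchanging the labels $\pm$ in the argument below. Parametrize both halves by their width $r\in(0,R]$, where $R=a_0+b_0$. By (5) and (9),
$$\frac{db}{dr}=\frac ar\Bigl(1+\frac{bf}{\varepsilon}\Bigr),\qquad \frac{d\rho}{dr}=\frac1{r-b}-\frac1b.\tag{11}$$
The last expression increases with $b$, and $\rho\to0$ as $r\to0$. By (10), it suffices to prove that $b_+>b_-$ for $0<r<R$.

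At $r=R$ we have $b_+=b_-$. As $r\to R$, we have $db_+/dr\to-\infty$ and $db_-/dr\to+\infty$. So $b_+>b_-$ just below $R$.

Suppose that equality occurs in $(0,R)$. Take the largest such width, and let $u_\pm$ be the corresponding levels. The parts of the two arches above these levels have the same feet. Also $d(b_+-b_-)/dr\ge0$ there, so (11) gives
$$f_+(u_+)\ge f_-(u_-).$$

*Case 1: $d$ is increasing.* By (3), the difference $f_+(u_++s)-f_-(u_-+s)$ is strictly increasing in $s$. It is therefore positive for $s>0$. This contradicts Lemma 1 for the two upper parts.

*Case 2: $d/u$ is increasing.* Write $f_\pm=2c_2+uk_\pm(u)$, so that $k_+$ strictly increases and $k_-$ strictly decreases. Put $K_\pm=k_\pm(u_\pm)$. Then $u_+K_+\ge u_-K_-$.

If $K_+\ge K_-$, then for $s>0$
$$f_+(u_++s)-f_-(u_-+s)>(u_++s)K_+-(u_-+s)K_-\ge0,$$
which gives the same contradiction.

If $K_+<K_-$, we may assume by reflection that $\sigma=u_+-u_-\ge0$. From $u_+K_+\ge u_-K_->u_-K_+$ we get $\sigma>0$ and $K_+>0$. Replace the upper part of the left arch by the upper part of the right arch. The new arch has feet $(a_0,b_0)$ and slope
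$$\hat f(u)=\begin{cases}f_-(u),&u<u_-,\\ f_+(u+\sigma),&u>u_-.\end{cases}$$
For $u<u_-$ we have $k_-(u)>K_->K_+>k_+(u)$. For $u>u_-$ we have $k_+(u+\sigma)>\max(0,k_+(u))$. In both ranges $\hat f>f_+$. This contradicts Lemma 1 for the new arch and the right arch. ∎

**Corollary 3.** *A periodic orbit has $P'<1$ if $c_1<0$. It has $P'>1$ if $d'<0$ on $(0,H]$.*

*Proof.* Let $c_1<0$, so that $d(0+)=-\infty$. By (3), $d$ is strictly increasing if $c_3\ge0$, and $d/u$ is strictly increasing if $c_3<0$.

If $d'<0$ on $(0,H]$, then (6) forces $d(0+)>0$. Hence $c_1>0$ and $d(0+)=+\infty$. ∎

## 4. A convexity lemma

This section concerns only the polynomial $G$. It describes the possible limits of nonhyperbolic orbits.

Let $c_1\ge0$ and $c_3<0$. By (3), $f_+''>0>f_-''$. Let $h_\pm>0$ be numbers such that
$$\varphi_+([0,h_+])=\varphi_-([0,h_-])=[p,q],$$
so that $p\le0\le q$. For each profile put $t=\varphi(h)$. Let $g(y)$ be the value of $f$ at the largest $u\in[0,h]$ with $\varphi(u)=y$. Apart from finitely many points, $g>0$ on $(p,t)$ and $g<0$ on $(t,q)$. Define
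$$I=\int_p^tg\,dy,\qquad J=-\int_t^qg\,dy.$$
We assume that
$$I_+-J_+=I_--J_-,\qquad\text{that is,}\qquad\int_p^q(g_+-g_-)\,dy=0.\tag{12}$$
In slow–fast terminology, the slow divergence integral vanishes. These assumptions are invariant under the reflection.

**Lemma 4.** *After a reflection if necessary, $f_+(h_+)>0$ and at least one of the following holds:*

- **(a)** $f_-(h_-)<0$;
- **(b)** $J_+>J_-$;
- **(c)** $f_-(h_-)<f_+(h_+)$, *and* $\varphi_-<\varphi_-(h_-)$ *on* $[0,h_-)$.

*Proof.* The zeros of $f$ cut $[0,h]$ into *branches*, on which $\varphi$ rises or falls. On a branch, regard $f^2$ as a function of $y=\varphi(u)$. Then
$$(f^2)_y=2f',\qquad (f^2)_{yy}=2f''/f.\tag{13}$$
Given one branch of each profile, put $\Delta(y)=f_+^2-f_-^2$. By (13), *$\Delta$ is strictly convex if both branches rise, and strictly concave if both fall.*

We first record what happens when $p=0$. Then $c_1=0$, both profiles begin with a rising branch, and $\Delta(0)=0$ for these branches. Since $f_-$ is concave, $\varphi_-$ has no other rising branch, so its first branch covers $[0,q]$. Convexity of $\Delta$ gives:

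> $(*)$ If $p=0$ and the first branch of $\varphi_+$ ends at a zero of $f_+$, at height $y_1$, then $\Delta(y_1)\le0$, and so $\Delta<0$ on $(0,y_1)$.

*Step 1: we cannot have $f_+(h_+)\le0\le f_-(h_-)$.* Suppose that these inequalities hold. Then $\varphi_+$ rises and then falls, while $\varphi_-$ falls and then rises. Some of these branches may be absent.

- If $p<0<q$, then $t_+=p$ and $t_-=q$. So $g_+<0<g_-$ on $(p,q)$.
- If $p=0$, then $\varphi_-$ is increasing and $(*)$ applies with $y_1=q$. At each height, $g_+$ is either negative or the slope of the rising branch. So $g_+<g_-$ on $(0,q)$.
- The case $q=0$ is the reflection of the case $p=0$.

Each case contradicts (12).

After a reflection, we may thus assume that $f_+(h_+)>0$. Suppose that (a) and (b) fail. Then $\varphi_-$ falls and then rises, with one branch possibly absent, and $J_+\le J_-$.

*Step 2: $q>0$.* Suppose that $q=0$. Then $c_1=0$. Each profile falls from $0$ to $p$, where its slope vanishes, and then rises to $t_\pm$. Here $t_+>p$ and $t_-\ge p$.

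On the falling branches, $\Delta$ is strictly concave and vanishes at $p$ and $0$. So $\Delta>0$ on $(p,0)$ and $\Delta'(p)>0$. Since $J_\pm=\int_{t_\pm}^0|f_\pm|\,dy$ along these branches, $J_+\le J_-$ forces $t_+\ge t_-$.

If $t_->p$, then on the rising branches $\Delta$ has the same value and derivative at $p$, by (13). Being convex, it is positive above $p$, so $I_+>I_-$. If $t_-=p$, then $I_+>0=I_-$. In both cases $I_+-J_+>I_--J_-$, contrary to (12).

*Step 3: (c) holds.* Since $q>0$, we have $t_-=q$ and $\varphi_-<q$ on $[0,h_-)$. The rising branch of $\varphi_-$ covers $[p,q]$ and has slope $g_-$. Also $J_+\le J_-=0$, so $t_+=q$.

Let the last branch of $\varphi_+$ rise from $y_0$ to $q$. It begins at a zero of $f_+$, or else at $u=0$ with $p=0$. In both cases $\Delta(y_0)\le0$ for the two last branches. If $\Delta(q)\le0$, convexity gives $g_+<g_-$ on $(y_0,q)$.

If $y_0>p$, convexity of $f_+$ shows that $\varphi_+$ attains its minimum at $u=0$. Then $p=0$, and $(*)$ applies with $y_1\ge y_0$. On $(p,y_0)$, the function $g_+$ is the slope of the first branch, so $g_+<g_-$ there too.

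Thus $\Delta(q)\le0$ would contradict (12). Hence $\Delta(q)>0$, that is, $f_+(h_+)>f_-(h_-)$. ∎

## 5. Nonhyperbolic orbits for small ε

**Proposition 5.** *Let $(c_2,\dots,c_5)$ range over a compact set on which $c_3<0<c_5$. There is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$ and all $c_1\in\mathbb R$, every periodic orbit of (2) with $P'=1$ has $P''<0$.*

*Proof.* Otherwise there is a sequence of systems and periodic orbits with $\varepsilon\to0$, $P'=1$ and $P''\ge0$. We omit the sequence index and write $C$ for positive constants independent of it.

Corollary 3 gives $c_1\ge0$, and (6) gives $20c_1c_5<9c_3^2$. So we may assume that the coefficients converge. Bars will denote limits. By (3), there is a fixed $\delta>0$ such that $f_+'<0<f_-'$ on $(0,\delta]$. In particular $d'<0$ there, so $H>\delta$ by Corollary 3.

*Step 1: the limiting shape.* For either half, put $\alpha(u)=\min_{[u,h]}\varphi$ and $\beta(u)=\max_{[u,h]}\varphi$. We claim that
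$$\alpha-\sqrt{2\varepsilon h}\le\varphi-a\le\alpha,\qquad \beta\le\varphi+b\le\beta+\sqrt{2\varepsilon h}.\tag{14}$$
The function $\varphi-a$ is increasing and at most $\varphi$, so it is at most $\alpha$. Integrating (4) from $y=\varphi(u)-a(u)$ to $y=\alpha(u)$ gives $\varepsilon h\ge\frac12(\alpha-\varphi+a)^2$. The bounds for $\varphi+b$ are symmetric.

On $[0,\infty)$ we have $\varphi_+\ge-C$ and $\varphi_-\le C$. So (14) gives $a_0,b_0\le C+\sqrt{2\varepsilon H}$. On the other hand, $|\varphi_\pm(h_\pm)|\le\max(a_0,b_0)$, and $|\varphi_\pm(u)|$ grows like $u^{5/2}$. Hence $H$, $a$ and $b$ are bounded.

Pass to a subsequence with $h_\pm\to\bar h_\pm$. By (14), both $\bar\varphi_\pm([0,\bar h_\pm])$ equal $[-\lim a_0,\lim b_0]$. Since $H>\delta$, this interval has positive length, and both $\bar h_\pm$ are positive.

*Step 2: a lower bound.* For either half and each fixed $v\in(0,\bar h)$, we claim that
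$$a,b\ge\varepsilon/C\quad\text{on }[0,v].\tag{15}$$
We may decrease $\delta$ so that $\delta<v$. If $f\le C$ on $[u,h]$, then $(a^2)'=2af-2\varepsilon\le-\varepsilon$ there whenever $a\le\varepsilon/(2C)$. Consequently
$$a(u)\ge\min\bigl(\varepsilon/(2C),\sqrt{\varepsilon(h-u)}\bigr).$$
Since $c_1\ge0$, the slope $f_-$ is bounded above. This proves (15) for $a_-$, and hence for $a_+(0)=a_-(0)$. It also proves (15) for $a_+$ on $[\delta,v]$. Finally, $a_+$ has no local minimum in $(0,\delta)$, because $a_+''=f_+'<0$ at its critical points there. The bound for $b$ follows by reflection.

*Step 3: exponential orders.* At the lower and upper points of level $u$, the quantity $-\varepsilon\log E$ equals, respectively,
$$\int_u^hf\,d(\varphi-a)\qquad\text{and}\qquad\int_u^hf\,d(\varphi+b).$$
These integrals converge, uniformly in $u$, to
$$I(u)=\int_u^{\bar h}\bar f\,d\bar\alpha\ge0\qquad\text{and}\qquad J(u)=\int_u^{\bar h}\bar f\,d\bar\beta\ge0,$$
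which we take to be zero for $u\ge\bar h$. Indeed, above any fixed level $\eta>0$ this follows from (14) and integration by parts. The interval $[0,\eta]$ contributes only $O(\sqrt\eta)$, because $|f|\le Cu^{-1/2}$ and the densities $\varepsilon/a$, $\varepsilon/b$ are bounded by (15).

Therefore $E\le e^{o(1)/\varepsilon}$ on the whole half-orbit. By (8) and (15),
$$A=e^{-(I(u)+o(1))/\varepsilon},\qquad B=e^{-(J(u)+o(1))/\varepsilon}\qquad\text{uniformly on }[0,v].\tag{16}$$
The substitutions $y=\bar\alpha(u)$ and $y=\bar\beta(u)$ identify $I(0)$ and $J(0)$ with the numbers $I$ and $J$ of Section 4 for the limiting profile. Since $\varepsilon\rho(0)\to I-J$ and $P'=1$, condition (12) holds. Thus Lemma 4 applies to the limit.

*Step 4: estimates for $\nu$.* We prove the following, far enough along the sequence.

- **(i)** For either half, $|\nu|\le e^{(J+o(1))/\varepsilon}$.
- **(ii)** If $\bar f(\bar h)>0$, then $\nu\ge\bar f(\bar h)-o(1)$ and $\nu\ge e^{(J-o(1))/\varepsilon}$. If $\bar f(\bar h)<0$, then $\nu<0$.
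- **(iii)** If $\bar\varphi_-<\bar\varphi_-(\bar h_-)$ on $[0,\bar h_-)$, then $\nu_-\le\bar f_-(\bar h_-)+o(1)$.

Differentiate (9) with respect to $h$, using the first formula at level $v$ and the second on $[0,v]$. By (8), the measure $E\,|dy|$ is $A\,|du|$ at lower points and $B\,|du|$ at upper points. This gives the exact formula
$$\nu B(0)=\Bigl[\frac{\varepsilon A}{a}-\frac{\varepsilon B}{b}+(A+B)f\Bigr]_{u=v}+\int_v^h(A+B)f'\,du+2\varepsilon^2\int_0^v\Bigl(\frac B{b^3}-\frac A{a^3}\Bigr)du.\tag{17}$$
The middle integral is bounded in absolute value by $C\int E\,dy$. By Steps 2 and 3, every term on the right is therefore at most $e^{o(1)/\varepsilon}$ in absolute value. Together with (16), this proves (i).

The reflection changes the sign of $\rho$, so the last assertion of (ii) follows from the first. For the remaining assertions we can choose $v$ with $\bar f>0$ on $[v,\bar h)$. Then $I(v)>0=J(v)$, and $b(v)$ has a positive limit. On $[0,v]$, the ratio $A/B(v)$ is exponentially small. With $W=A+B-B(v)$, which is nonnegative on $[v,h)$, formula (17) becomes
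$$\nu B(0)=\bigl(\bar f(\bar h)+o(1)\bigr)B(v)+\int_v^hWf'\,du+2\varepsilon^2\int_0^v\frac B{b^3}\,du.\tag{18}$$

Suppose that $\bar f(\bar h)>0$, so that $f\ge1/C$ on $[v,h]$. Integrating $\varepsilon E_y=fE$ gives $\int_v^h(A+B)f\,du=(bB-aA)(v)$. Hence, by (14),
$$\int_v^hWf\,du\le\bigl(b(v)+\varphi(v)-\varphi(h)\bigr)B(v)\le\sqrt{2\varepsilon h}\,B(v).$$
The middle term of (18) is thus $o(B(v))$. The last term is positive, so
$$\nu\ge\bigl(\bar f(\bar h)-o(1)\bigr)\,B(v)/B(0).$$
The ratio $B(v)/B(0)$ is at least $1$, and it equals $e^{(J+o(1))/\varepsilon}$ by (16). This proves (ii).

Under the hypothesis of (iii), (14) gives $b\ge1/C$ on $[0,v]$. So the last term of (18) is $o(B(v))$, and $B(v)/B(0)\to1$ by (8). If $\bar f_-(\bar h_-)>0$, the middle term is $o(B(v))$, as just shown. Otherwise $\bar f_-(\bar h_-)=0$, and concavity gives $\bar f_-'(\bar h_-)<0$. Choosing $v$ close to $\bar h_-$ then makes the middle term nonpositive. This proves (iii).

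*Step 5: conclusion.* Reflect the whole sequence if Lemma 4 requires it, so that $\bar f_+(\bar h_+)>0$.

- In case (a), estimate (ii) gives $\nu_+>0>\nu_-$.
- In case (b), estimates (i) and (ii) give $\nu_+>|\nu_-|$.
- In case (c), estimates (ii) and (iii) give $\nu_+>\nu_-$.

By (10), $P''<0$ far along the sequence. This is a contradiction. ∎

## 6. Counting the periodic orbits

Fix $\varepsilon$ and $c_2,\dots,c_5$, and regard $c=c_1$ as a parameter. Write $P(z,c)$ for the return map at the point $(0,z)$.

**Lemma 6.** *Suppose that, for some value of $c$, the orbits through $(0,z_1)$ and $(0,z_2)$ are both periodic, where $0<z_1<z_2$. Then there is an analytic function $\gamma$ on $[z_1,z_2]$ such that the orbit through $(0,z)$ is periodic exactly when $c=\gamma(z)$. At that orbit, $\gamma'$ has the sign of $P'-1$. Where $\gamma'=0$, the second derivative $\gamma''$ has the sign of $P''$.*

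*Proof.* Take periodic orbits for parameters $c>\tilde c$. Then $f_+>\tilde f_+$ and $\tilde f_->f_-$. Lemma 1, applied to the right halves and to the left halves, gives
$$(a_0-\tilde a_0)(b_0-\tilde b_0)>0.\tag{19}$$
Distinct periodic orbits with the same parameter are nested, so they also satisfy (19). In particular, each $z$ lies on a periodic orbit for at most one $c$. Let $Z\subset[z_1,z_2]$ be the set of $z$ for which such a $c$ exists.

*The set $Z$ is relatively open.* Let $X$ be the vector field. Along a periodic orbit starting at $(0,z)$, the function $\omega=\det(X,\partial_c(x,y))$ satisfies
$$\dot\omega=-G'(x)\,\omega-\varepsilon x^2,\qquad\omega(0)=0.$$
After one period it equals $z\,\partial_cP$, so $\partial_cP<0$. The implicit function theorem, applied to $P(z,c)=z$, gives openness and the analyticity of $\gamma$. Differentiating $P(z,\gamma(z))=z$ gives the assertions about signs.

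*The set $Z$ is closed.* Take a convergent sequence in $Z$. By (19), the feet of the corresponding orbits lie between those of the two given orbits. By (7), the maxima $h_\pm$ are bounded. By (6), $c=-3c_3\xi^2-5c_5\xi^4$ for some bounded $\xi$, so the parameters are bounded too.

The graphs $u_\pm(y)$ therefore have bounded slopes, and a subsequence converges to solutions of (4) for the limiting parameter. These solutions are unimodal and vanish at the two common endpoints with nonzero slopes. Hence they are positive in between, and they form a periodic orbit.

Since $Z$ is nonempty, $Z=[z_1,z_2]$. ∎

**Proof of the Theorem.** Suppose first that $c_1<0$. By Corollary 3, every periodic orbit has $P'<1$. If there were two, the function $\gamma-c_1$ would vanish at $z_1$ and $z_2$ and have negative derivative at all its zeros. This is impossible. So there is at most one periodic orbit, and it is hyperbolic.

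Suppose now that $c_1\ge0$ and that a periodic orbit exists. By (3) and (6), $\lambda$ belongs to
$$\Lambda=\{\lambda:\ c_1\ge0>c_3,\ \ 20c_1c_5<9c_3^2\}.$$
This set depends only on $F$. It is bounded, because $c_3=F'''(\lambda)/6$ is positive for large $|\lambda|$.

We claim that $c_3<0$ on the closure of $\Lambda$. Otherwise there are $\lambda_n\in\Lambda$ tending to a zero $\lambda_0$ of $F'''$, with $\lambda_n\ne\lambda_0$. The inequalities defining $\Lambda$ give $F'(\lambda_n)=O((\lambda_n-\lambda_0)^2)$. So $F'$, $F''$ and $F'''$ all vanish at $\lambda_0$, and $F'$ has a zero there of order $k\in\{3,4\}$. But then
$$\frac{F'(\lambda_n)}{F'''(\lambda_n)}\sim\frac{(\lambda_n-\lambda_0)^2}{k(k-1)}>0,$$
contrary to $c_1\ge0>c_3$.

Proposition 5 therefore provides one $\varepsilon_0$ for all $\lambda\in\Lambda$. Let $0<\varepsilon<\varepsilon_0$. Every nonhyperbolic periodic orbit then has multiplicity exactly two. This proves the theorem if there is only one periodic orbit.

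If there is more than one, take any two and apply Lemma 6. Proposition 5 holds for every value of $c_1$, so every critical point of $\gamma$ on $[z_1,z_2]$ has $\gamma''<0$. Thus there is at most one critical point. Since $\gamma(z_1)=\gamma(z_2)$, Rolle's theorem places it in the interior, so both orbits are hyperbolic. A third periodic orbit between them would give a second critical point. As the pair was arbitrary, there are exactly two periodic orbits, each of multiplicity one. ∎
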